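# Maximal Abelian Torsion Subgroups of Diff(**C**,0) by Polynomial Conjugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A theorem of Biswas says that every infinite subgroup of* **Q/Z** *is realized, through rotation numbers, by a maximal abelian subgroup of the group* Diff(**C**,0) *of holomorphic germs of diffeomorphisms. We give a short proof in which rational rotations are conjugated successively by binomials $z+cz^{q+1}$. Maximality follows from computing one Taylor coefficient at each step. The only property of holomorphic germs needed for this is that their coefficients grow at most exponentially.*

*AMS Subject Classification: 37F99*

## 1. Introduction.

Let Diff(**C**,0) be the group, under composition, of convergent power series $g(z)=\mu z+O(z^2)$ with $\mu\neq 0$. The *rotation number* $\rho(g)=\frac{1}{2\pi i}\log\mu$ defines a homomorphism from this group to **C/Z**. A germ of infinite order has an abelian centralizer, which is therefore the only maximal abelian subgroup containing it (see [Bi, §2]). Such centralizers can be uncountable for nonlinearizable germs, as Pérez-Marco showed [PM], and they can also reduce to the iterates of the germ [ACE].

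The remaining maximal abelian subgroups consist of elements of finite order. Biswas proved that these exist, with any prescribed infinite group of rotation numbers:

**Theorem 1** (Biswas [Bi]). *Let $H$ be an infinite subgroup of* **Q/Z**. *Then* Diff(**C**,0) *has a torsion subgroup $\hat H$ which is maximal among all its abelian subgroups and which $\rho$ maps isomorphically onto $H$.*

The proof in [Bi], the only earlier one we know, uses conformal automorphisms of slit discs. It relies on the boundary behaviour of Riemann maps, on normal families of univalent functions and, in the last step, on the description of centralizers of parabolic germs. The proof below needs none of these. It rests on the identity

$$p(\mu w)=\mu\,p(w)+c\,\mu(\mu^q-1)\,w^{q+1},\qquad\text{where } p(w)=w+cw^{q+1}. \tag{1}$$

We keep the outline of [Bi]: the group is an increasing union of finite cyclic groups, and each stage forces the multiplier of a commuting germ of bounded size to lie near a root of unity. Successive conjugation by maps commuting with rational rotations is the method of Anosov and Katok [AK], and we claim no novelty for it as a source of torsion groups of germs. Forcing divergence by an inductive choice of Taylor coefficients goes back at least to Cremer [Cr], and exhausting a centralizer by bounds on coefficients is also done in [ACE]. What we add is that one large coefficient can replace the slits, and that the same comparison of coefficients then identifies the commuting germ. No result from these papers is used in the proof.

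## 2. Taylor coefficients of conjugates.

We write $L_\mu(z)=\mu z$, and $[u]_k$ for the coefficient of $z^k$ in a series $u$. The following two facts are standard.

**Proposition 2.** *Let $u,v,h\in$* Diff(**C**,0), *with $h'(0)=1$.*

*(i) If $u$ commutes with $L_\lambda$, where $\lambda=e^{2\pi i/q}$, then $u(z)=u'(0)z+O(z^{q+1})$.*

*(ii) If $u-v=bz^k+O(z^{k+1})$, then $h\circ u\circ h^{-1}-h\circ v\circ h^{-1}=bz^k+O(z^{k+1})$.*

**Proof:** (i) Commutation gives $(\lambda^k-\lambda)[u]_k=0$, and $\lambda^k\neq\lambda$ for $2\le k\le q$.

(ii) Put $x=u(h^{-1}(z))$ and $y=v(h^{-1}(z))$. Since $h^{-1}(z)=z+O(z^2)$, we have $x-y=bz^k+O(z^{k+1})$. Since $h'(0)=1$ and $x,y=O(z)$, we have $h(x)-h(y)=(x-y)(1+O(z))$. $\diamond$

## 3. Construction of the subgroups.

The inductive step is the following.

**Proposition 3.** *Let $h\in$* Diff(**C**,0) *with $h'(0)=1$, let $q\ge1$ be an integer, and let $M,\delta>0$. There is $\tilde h\in$* Diff(**C**,0) *with $\tilde h'(0)=1$ such that, for all $\mu\in\mathbf C^*$:*

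*(i) if $\mu^q=1$, then $\tilde h\circ L_\mu\circ\tilde h^{-1}=h\circ L_\mu\circ h^{-1}$;*

*(ii) if $\mu$ and $[\tilde h\circ L_\mu\circ\tilde h^{-1}]_{q+1}$ both have modulus at most $M$, then $|\mu(\mu^q-1)|\le\delta$.*

**Proof:** The coefficient $P(\mu)=[h\circ L_\mu\circ h^{-1}]_{q+1}$ is a polynomial in $\mu$. Choose an integer

$$c\ \ge\ \frac1\delta\Big(M+\max_{|\mu|\le M}|P(\mu)|\Big),$$

and set $p(z)=z+cz^{q+1}$ and $\tilde h=h\circ p$. Substituting $w=p^{-1}(z)$ in (1) gives

$$p\circ L_\mu\circ p^{-1}(z)=\mu z+c\,\mu(\mu^q-1)\,\big(p^{-1}(z)\big)^{q+1}.$$

The last term vanishes when $\mu^q=1$, which proves (i). For any $\mu$ it equals $c\,\mu(\mu^q-1)z^{q+1}+O(z^{q+2})$, so by Proposition 2(ii),

$$[\tilde h\circ L_\mu\circ\tilde h^{-1}]_{q+1}=P(\mu)+c\,\mu(\mu^q-1).$$

Under the hypotheses of (ii) we get $c\,|\mu(\mu^q-1)|\le M+|P(\mu)|\le c\,\delta$. $\diamond$

We also need two elementary facts about **Q/Z**. They correspond to Proposition 6 of [Bi] and to the intersection formula in the proof of Theorem 1 there.

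**Proposition 4.** *(i) An infinite subgroup $H$ of* **Q/Z** *can be written $H=\bigcup_{n\ge1}\langle 1/q_n\rangle$, where $q_1<q_2<\cdots$ and $q_n\mid q_{n+1}$.*

*(ii) For such a sequence, if $\mu\in\mathbf C^*$ satisfies $\mu^{q_n}-1=O(1/q_{n+1})$ as $n\to\infty$, then $\mu^{q_N}=1$ for some $N$.*

**Proof:** (i) The groups $H\cap\langle1/m!\rangle$ increase to $H$. Each is a subgroup of $\langle 1/m!\rangle$, hence of the form $\langle1/q\rangle$. Delete the repetitions.

(ii) For large $n$, the principal logarithm $\ell_n$ of $\mu^{q_n}$ is $O(1/q_{n+1})$. So $(q_{n+1}/q_n)\,\ell_n$ is a logarithm of $\mu^{q_{n+1}}$ which tends to $0$. It therefore equals $\ell_{n+1}$ for all $n$ from some $N$ on. Then $|\ell_n|\ge|\ell_N|$ for $n\ge N$, and $\ell_n\to0$ forces $\ell_N=0$. $\diamond$

**Proof of Theorem 1:** Take $(q_n)$ as in Proposition 4(i). Let $h_0=id$. For $n\ge1$, let $h_n$ be the germ $\tilde h$ given by Proposition 3 for

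$$h=h_{n-1},\qquad q=q_n,\qquad M=n^{q_n+1},\qquad \delta=1/q_{n+1}.$$

For $\alpha\in H$ define

$$f_\alpha=h_n\circ L_{e^{2\pi i\alpha}}\circ h_n^{-1},\qquad\text{for any $n\ge 0$ such that }\alpha\in\langle1/q_{n+1}\rangle.$$

By Proposition 3(i), this does not depend on $n$. Any two elements of $H$ admit a common $n$, so $\alpha\mapsto f_\alpha$ is a homomorphism, and $\rho(f_\alpha)=\alpha$. Its image $\hat H$ is thus an abelian torsion group which $\rho$ maps isomorphically onto $H$.

To prove maximality, let $g(z)=\mu z+O(z^2)$ be a germ commuting with every element of $\hat H$. We must show that $g\in\hat H$. Since $g$ commutes with $f_{1/q_{n+1}}$, the germ $h_n^{-1}\circ g\circ h_n$ commutes with the rotation by $2\pi/q_{n+1}$. Parts (i) and (ii) of Proposition 2 then give

$$g=h_n\circ L_\mu\circ h_n^{-1}+O(z^{q_{n+1}+1})\qquad\text{for every } n. \tag{2}$$

As $q_n<q_{n+1}$, the germs $g$ and $h_n\circ L_\mu\circ h_n^{-1}$ have the same coefficient of $z^{q_n+1}$.

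Because $g$ converges, there is $C$ with $|[g]_k|\le C^k$ for all $k\ge1$. For $n\ge C$, both $\mu$ and $[g]_{q_n+1}$ therefore have modulus at most $n^{q_n+1}$, and Proposition 3(ii) yields

$$|\mu(\mu^{q_n}-1)|\le 1/q_{n+1}.$$

By Proposition 4(ii), $\mu^{q_N}=1$ for some $N$, so $\alpha=\rho(g)$ belongs to $H$. For all $n\ge N$, equation (2) now reads $g=f_\alpha+O(z^{q_{n+1}+1})$. Letting $n\to\infty$ gives $g=f_\alpha\in\hat H$. $\diamond$

We close with two by-products of the construction.

**Remark 5.** Each $h_n$ is a polynomial with integer coefficients and $h_n'(0)=1$. Hence $f_\alpha$ is a germ of an algebraic function, with Taylor coefficients in $\mathbf Z[e^{2\pi i\alpha}]$.

**Remark 6.** Proposition 2 holds for formal series, so the convergence of $g$ was used only to bound $[g]_{q_n+1}$. If we take instead $M=n^{q_n+1}\big((q_n+1)!\big)^n$ at step $n$, the same proof shows that $\hat H$ is maximal abelian even among formal diffeomorphisms of Gevrey class, that is, those with $|[g]_k|\le C^k(k!)^s$ for some $C$ and $s$.
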